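\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Lbar}{\overline{L}}
\newcommand{\dd}{\mathrm{d}}

\title[A short proof of Anscombe's theorem]{A short proof of Anscombe's theorem on existentially generated subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anscombe proved that, in a large field $L$ of characteristic exponent $p$, the subfield generated by an infinite existentially definable set contains all $p^{n}$-th powers, for some $n<\omega$.

We give a short proof. After extracting roots, we solve one equation in formal power series by comparing coefficients, and then use the existential closedness of $L$ in $L((t))$. The argument also identifies the subfields that arise: they are the finite extensions of the fields $L^{(p^{n})}$ inside $L$.
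\end{abstract}
\maketitle

Following Pop \cite{Pop96}, we call a field $L$ {\bf large} if the set of rational points of each smooth curve over $L$ is either empty or infinite. We write $p$ for the characteristic exponent of $L$, so $p=1$ in characteristic zero. By an {\bf existentially definable} set we mean one given by an existential ring formula with parameters from $L$. As in \cite{Ans19}, the subfields generated by infinite existentially definable subsets of $L$ are called {\bf existentially generated}.

Our purpose is to give a simple proof of the following theorem of Anscombe.

\begin{theorem}[Theorem 1, \cite{Ans19}]\label{thm:main}
If $E$ is an existentially generated subfield of a large field $L$ of characteristic exponent $p$, then there is $n<\omega$ such that $E$ contains
$$L^{(p^{n})}=\{z^{p^{n}}\mid z\in L\}.$$
\end{theorem}

The perfect case had been settled earlier by Fehm.

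\begin{theorem}[\cite{Fehm10}]\label{thm:Fehm}
A perfect large field is generated by each of its infinite existentially definable subsets.
\end{theorem}

Fehm finds, inside the given set $X$, the values of a separable function on a curve. Refining a trick of Koenigsmann \cite{Koe02}, also used by Pop, he then transfers the identity $z=zt/t$ from $L((t))$ to $L$, and so writes each $z\in L$ as a quotient of differences of elements of $X$. Over an imperfect field there need be no such function; this obstacle is discussed in \cite[Section 5]{Kwon}. Anscombe overcomes it in saturated henselian fields. She uses relative inseparable closures and the valued implicit function theorem to bound a transcendence degree, turns this into a bound on algebraic degrees by compactness, and then compares maximal perfect subfields. These methods are extended in \cite{Ans25}. We know of no other proof of Theorem \ref{thm:main}.

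We replace all of these steps by a change to the quotient trick. In Section \ref{section:roots} we obtain a separable function $g$ by taking a $p^{n}$-th root over the algebraic closure. The price is that the values of $g$ lie in a finite extension $A$ of $L$. Taking $A$ as small as possible, we can choose a basis $e_{1},\dots,e_{m}$ of $A/L$ \emph{consisting of products of values of $g$}. In Section \ref{section:values} we show that every $z\in L$ has the form
\begin{equation}\label{eq:quotient}
z=\frac{e_{1}(y_{1}-a)+\dots+e_{m}(y_{m}-a)}{y_{0}-a},
\end{equation}
where $a,y_{0},\dots,y_{m}$ are values of $g$. In Section \ref{section:proof} we raise this to the power $p^{n}$ to obtain Theorem \ref{thm:main}.

For $m=1$, formula \eqref{eq:quotient} is the quotient of Koenigsmann and Fehm, which also appears in \cite{Ans19}. Reading an equation over $A$ as a system over $L$ is Weil restriction, familiar from Pop's proof that largeness passes to algebraic extensions. Filling a space by summing copies of a curve is in the spirit of the Chevalley--Zilber indecomposability argument. The only results we assume are Facts \ref{fact:geometry} and \ref{fact:Pop}; in particular Theorem \ref{thm:Fehm} is reproved along the way.

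\subsection*{Notation}

We fix an algebraic closure $\Lbar$ of $L$. For $Y\subseteq\Lbar$, we write $(Y)$ for the subfield generated by $Y$ over the prime field, and $Y^{(q)}$ for $\{y^{q}\mid y\in Y\}$. The coordinates on $\Lbar^{N}$ are $\mathbf{x}=(x_{1},\dots,x_{N})$, and topological terms refer to the Zariski topology. For $W\subseteq\Lbar^{N}$ we put $W(L)=W\cap L^{N}$. A {\bf variety} is an irreducible closed set $V\subseteq\Lbar^{N}$. It is {\bf defined over $L$} if its ideal is generated by polynomials over $L$. Differentials are taken over $\Lbar$.

\section{Roots of rational functions}
\label{section:roots}

In this section $L$ is an arbitrary field. We need two textbook properties of varieties.

\begin{fact}[{cf \cite[Chapter VIII, \S5]{Lang}, \cite[\S4.2]{Liu}}]\label{fact:geometry}
Let $V$ be a variety of dimension $r$ defined over $L$.
\begin{enumerate}
\item A nonconstant $g\in\Lbar(V)$ satisfies $\dd g=0$ if and only if $p>1$ and $g$ is a $p$-th power in $\Lbar(V)$.
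\item The smooth points of $V$ form a nonempty open set. At a smooth point in $V(L)$, the completed local ring of $V$ over $L$ is $L[[t_{1},\dots,t_{r}]]$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:root}
Let $V$ be a variety such that $V(L)$ is dense in $V$ and $x_{1}$ is nonconstant on $V$. Then $V$ is defined over $L$, and there are $n<\omega$ and $g\in\Lbar(V)$ with
$$g^{p^{n}}=x_{1}\quad\text{and}\quad\dd g\neq0.$$
Moreover, $g=G/H$ for some $G\in\Lbar[\mathbf{x}]$ and some $H\in L[\mathbf{x}]$ not identically zero on $V$.
\end{lemma}
\begin{proof}
Write a polynomial vanishing on $V$ as $\sum b_{i}F_{i}$, where $F_{i}\in L[\mathbf{x}]$ and the $b_{i}\in\Lbar$ are linearly independent over $L$. Each $F_{i}$ vanishes on $V(L)$, hence on $V$. Thus $V$ is defined over $L$.

If $p=1$, let $g=x_{1}$. Suppose $p>1$. Since $\Lbar(V)/\Lbar(x_{1})$ is finitely generated, its algebraic elements have bounded degree, whereas a $p^{n}$-th root of $x_{1}$ has degree $p^{n}$. So there is a largest $n$ such that $x_{1}=g^{p^{n}}$ for some $g\in\Lbar(V)$, and this $g$ is not a $p$-th power. In both cases $\dd g\neq0$, by Fact \ref{fact:geometry}(1).

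Since $\Lbar/L$ is algebraic, $\Lbar(V)$ is spanned by $\Lbar$ over $L(V)$. Taking a common denominator gives $g=G/H$.
\end{proof}

\section{Subfields generated by values}
\label{section:values}

The next lemma, an instance of the formal inverse function theorem, supplies the numerator in \eqref{eq:quotient}. The point is that the series $s_{i}$ have their coefficients in the smaller field.

\begin{lemma}\label{lem:series}
Let $A/L$ be a finite field extension with basis $e_{1},\dots,e_{m}$, and let $h=ct+\cdots\in tA[[t]]$ with $c\neq0$. For every $w\in tA[[t]]$ there are $s_{1},\dots,s_{m}\in tL[[t]]$ such that
$$w=e_{1}h(s_{1})+\dots+e_{m}h(s_{m}).$$
\end{lemma}
\begin{proof}
Write $s_{i}=\sum_{k\geq1}s_{ik}t^{k}$, with unknowns $s_{ik}\in L$. The coefficient of $t^{k}$ on the right is
$$ce_{1}s_{1k}+\dots+ce_{m}s_{mk}+b_{k},$$
where $b_{k}\in A$ depends only on the $s_{ij}$ with $j<k$. Since $ce_{1},\dots,ce_{m}$ is a basis of $A/L$, we can choose the $s_{ik}$, by recursion on $k$, to match the coefficients of $w$.
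\end{proof}

Largeness enters through the following result of Pop.

\begin{fact}[{cf \cite[Proposition 1.1]{Pop96}}]\label{fact:Pop}
If $L$ is large, then every quantifier-free ring formula with parameters from $L$ that has a solution in $L((t))$ has a solution in $L$.
\end{fact}

\begin{proposition}\label{prp:values}
Let $L$ be large, and let $V$ be a variety defined over $L$ in which $V(L)$ is dense. Let $g=G/H\in\Lbar(V)$, with $G\in\Lbar[\mathbf{x}]$ and $H\in L[\mathbf{x}]$, and suppose that $\dd g\neq0$. Put $U=\{P\in V(L)\mid H(P)\neq0\}$. Then the field $D=(g(U))$ contains $L$, and $D/L$ is finite.
\end{proposition}
\begin{proof}
\emph{The basis.} The field $A=L(g(U))$ is finite over $L$, because it lies in the extension generated by the coefficients of $G$. Hence $A=L[g(U)]$, and $A/L$ has a basis $e_{1},\dots,e_{m}$ consisting of products of elements of $g(U)$. In particular $e_{i}\in D$.

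We may assume that $G\in A[\mathbf{x}]$. Indeed, apply an $L$-linear projection $\pi:\Lbar\to A$ to the coefficients of $G$. At each $P\in U$ the new polynomial has the value $\pi(G(P))=G(P)$, since $G(P)=g(P)H(P)\in A$. As $U$ is dense in $V$, the two polynomials agree on $V$.

\emph{The series.} The smooth points of $V$ at which neither $H$ nor $\dd g$ vanishes form a nonempty open set. Choose $P\in U$ in this set, and put $a=g(P)$. By Fact \ref{fact:geometry}(2), the coordinates $\mathbf{x}$ expand at $P$ as elements of $L[[t_{1},\dots,t_{r}]]$. The resulting expansion of $g$ has coefficients in $A$, and its linear part is nonzero. Choose a variable occurring in that linear part, call it $t$, and set the others to zero. We obtain a point $\gamma(t)\in L[[t]]^{N}$ of $V$ with $\gamma(0)=P$ and
$$h(t):=g(\gamma(t))-a=ct+\cdots\in tA[[t]],\qquad c\neq0.$$

\emph{The quotient.} Let $z\in L$. Lemma \ref{lem:series} gives $s_{1},\dots,s_{m}\in tL[[t]]$ with $zh(t)=\sum e_{i}h(s_{i})$. Put $Q_{0}=\gamma(t)$, and $Q_{i}=\gamma(s_{i})$ for $1\leq i\leq m$. These points of $L[[t]]^{N}$ all reduce to $P$ modulo $t$. They satisfy the equations of $V$, together with
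\begin{equation}\label{eq:system}
\prod_{i=0}^{m}H(Q_{i})\neq0,\qquad g(Q_{0})\neq a,\qquad z\big(g(Q_{0})-a\big)=\sum_{i=1}^{m}e_{i}\big(g(Q_{i})-a\big).
\end{equation}
Clear denominators, and take coordinates with respect to $e_{1},\dots,e_{m}$, which is a basis both of $A/L$ and of $A((t))/L((t))$. This expresses \eqref{eq:system} by a quantifier-free formula with parameters from $L$, the same formula for points over $L$ as for points over $L((t))$. By Fact \ref{fact:Pop}, \eqref{eq:system} has a solution with $Q_{0},\dots,Q_{m}\in U$. Putting $y_{i}=g(Q_{i})$ for this solution, we obtain \eqref{eq:quotient}, so $z\in D$. Thus $L\subseteq D$, and consequently $D=A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{section:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E=(X)$, with $X\subseteq L$ infinite and existentially definable. Replacing inequations $f\neq0$ by $\exists y\,(fy=1)$, and disjunctions by products, we write $X=x_{1}(Z(L))$ for a closed set $Z\subseteq\Lbar^{N}$. By noetherianity there is a minimal closed $V\subseteq Z$ for which $x_{1}(V(L))$ is infinite. Then $x_{1}$ is nonconstant on $V$, and minimality forces $V$ to be irreducible with $V(L)$ dense.

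Take $n$ and $g=G/H$ from Lemma \ref{lem:root}, and $U$ and $D$ from Proposition \ref{prp:values}. The field $D^{(p^{n})}$ is generated by the elements $g(P)^{p^{n}}=x_{1}(P)\in X$, for $P\in U$. Therefore
$$L^{(p^{n})}\subseteq D^{(p^{n})}=(x_{1}(U))\subseteq E,$$
which is the desired inclusion.
\end{proof}

The proof also gives the uniform version in \cite[Section 5]{Ans19}. Raising \eqref{eq:quotient} to the power $p^{n}$ turns $a,y_{0},\dots,y_{m}$ into elements of $X$, and each $e_{i}$ into a product of elements of $X$ that does not depend on $z$. So a single rational function over the prime field, evaluated on tuples from $X$, attains every element of $L^{(p^{n})}$.

We have not yet used that $D/L$ is finite. Doing so sharpens the theorem to a characterization.

\begin{corollary}\label{cor:classification}
For a subfield $E$ of a large field $L$, the following are equivalent:
\begin{enumerate}
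\item $E$ is existentially generated;
\item $E$ is a finite extension of $L^{(p^{k})}$, for some $k<\omega$;
\item $E$ is infinite and existentially definable.
\end{enumerate}
\end{corollary}
\begin{proof}
$(1\implies2)$: If $p=1$ then $E=L$, so suppose $p>1$. Keep $X$ and $Z$ as above, and let $k$ be least such that $B:=L^{(p^{k})}\subseteq E$. Suppose that $E=B(X)$ has infinite degree over $B$, and choose a minimal closed $V\subseteq Z$ such that $B(x_{1}(V(L)))$ has infinite degree over $B$. Again $V$ is irreducible with $V(L)$ dense, and $x_{1}$ is nonconstant on $V$ because $L/B$ is algebraic.

Apply Lemma \ref{lem:root} and Proposition \ref{prp:values} to this $V$. Then $(x_{1}(U))=D^{(p^{n})}$ is a finite extension of $L^{(p^{n})}$ contained in $E$. Hence $n\geq k$, and $B(x_{1}(U))/B$ is finite. The remaining points of $V(L)$ lie in the proper closed subset of $V$ where $H=0$. By minimality, their first coordinates also generate a finite extension of $B$. This contradicts the choice of $V$.

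$(2\implies3)$: If $b_{1},\dots,b_{l}$ is a basis of $E/L^{(p^{k})}$, then $E=\{\sum b_{i}z_{i}^{p^{k}}\mid z_{1},\dots,z_{l}\in L\}$. This set is existentially definable, and it is infinite because large fields are infinite.

$(3\implies1)$: Take $X=E$.
\end{proof}

\end{document}
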